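# Vogan's K-type formula by double duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mason-Brown proved that a unipotent representation with small boundary restricts to $K$ as the space of sections of its associated vector bundle, provided that bundle has no first cohomology. He deduced Vogan's $K$-type conjecture for a large family of representations of complex groups. We give a short proof of both results by applying $\operatorname{Ext}_{U(\mathfrak g)}(-,U(\mathfrak g))$ twice. The proof uses no microlocalization, $W$-algebras, deformation quantization or Hodge theory. It also bounds each $K$-multiplicity from both sides when the first cohomology does not vanish.

## 1. Introduction

### Setting

Let $G_{\mathbb R}$ be the real points of a connected reductive group $G$, and let $K\subset G$ be the complexification of a maximal compact subgroup. The group $K$ is reductive and may be disconnected. Write $U=U(\mathfrak g)$ and $S=\operatorname{gr}U=\mathbb C[\mathfrak g^*]$. The associated variety of a finitely generated $U$-module $N$ is $\operatorname{AV}(N)=\operatorname{Supp}(\operatorname{gr}N)$, for any good filtration.

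Let $X$ be an irreducible $(\mathfrak g,K)$-module. Then $\operatorname{AV}(X)$ is a finite union of nilpotent $K$-orbits in $(\mathfrak g/\mathfrak k)^*$. Put $d=\dim\operatorname{AV}(X)$, let $\mathbb O$ be the union of the $d$-dimensional orbits in $\operatorname{AV}(X)$, and set
$$Z=\operatorname{AV}(X)\setminus\mathbb O,\qquad \Omega=\mathfrak g^*\setminus Z,\qquad c=\dim\mathfrak g-d .$$
Thus $\mathbb O$ is a smooth closed subvariety of the open set $\Omega$, of pure codimension $c$.

An equivariant coherent sheaf on an orbit is a vector bundle. Filtering by powers of the ideal of $\mathbb O$, we obtain:

$(*)$ *Every $K$-equivariant coherent sheaf on $\Omega$ supported on $\mathbb O$ has a finite composition series whose factors are irreducible equivariant vector bundles on orbits in $\mathbb O$.*

Let $\mathcal E$ be the direct sum of the composition factors of $(\operatorname{gr}X)|_\Omega$. It does not depend on the choice of $K$-stable good filtration [V, Theorem 2.13]. It is the completely reducible representative of the associated $K$-cycle of $X$.

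A bundle on $K\cdot e$ is *admissible* if $\mathfrak k_e$ acts on its fibre at $e$ by the scalar character $\frac12\operatorname{tr}|_{(\mathfrak k/\mathfrak k_e)^*}$. If $X$ is unipotent, its annihilator is a maximal ideal of $U$, and $\mathcal E$ is admissible ([V, Theorem 8.7], as recalled in [MB, §2.2]). These two properties belong to the formulation of the problem, and they are all we use about unipotence. Admissibility is used only in Section 4.

### Known results

Let $X$ be unipotent, and let $\mathbb O_G$ be the dense $G$-orbit in $\operatorname{AV}(U/\operatorname{Ann}X)$. Vogan [V, Conjecture 12.1] conjectured that
$$X\simeq_K\Gamma(\mathbb O,\mathcal E) \tag{1}$$
whenever $\operatorname{codim}(\partial\mathbb O_G,\overline{\mathbb O}_G)\ge4$. In that case $\operatorname{AV}(X)$ is the closure of a single orbit [V, Theorem 4.6].

Mason-Brown [MB, Theorem 4.1 and Corollary 5.2] proved (1) in two cases:

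- **(A)** $\operatorname{codim}(\partial\mathbb O_G,\overline{\mathbb O}_G)\ge6$ and $H^1(\mathbb O,\mathcal E)=0$.
- **(B)** $G_{\mathbb R}$ is complex, and $\operatorname{AV}(X)$ is the closure of an orbit $\mathbb O$ with $\operatorname{codim}(\partial\mathbb O,\overline{\mathbb O})\ge4$.

His proof constructs a microlocalization functor, adapting work of Losev [L1].

Later work goes further with heavier tools. Losev, Mason-Brown and Matvieievskyi [LMM, §6.7] proved the conjecture for complex groups using quantizations of nilpotent covers. Davis and Mason-Brown [DM, Theorem 5.19] proved it for small-boundary unipotent representations of real groups, with no hypothesis on $H^1$, using mixed Hodge modules. Leung–Yu [LeY], Losev–Yu [LoY] and Yu [Y] construct unipotent representations by quantizing admissible bundles.

### What is new

Our contribution is an elementary proof of (A) and (B). Both follow from the next theorem. For an irreducible representation $\tau$ of $K$, write $[V:\tau]$ for its multiplicity in $V$.

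**Theorem.** *Let $X$ be an irreducible $(\mathfrak g,K)$-module whose annihilator is a maximal ideal. Suppose that $Z$ is empty or $\dim Z\le d-2$. Then for every $\tau$,*
$$[H^0(\mathbb O,\mathcal E):\tau]-[H^1(\mathbb O,\mathcal E):\tau]\ \le\ [X:\tau]\ \le\ [H^0(\mathbb O,\mathcal E):\tau]. \tag{2}$$
*In particular, if $H^1(\mathbb O,\mathcal E)=0$, then $X\simeq_K\Gamma(\mathbb O,\mathcal E)$.*

So Vogan's formula holds for every $K$-type that does not occur in $H^1(\mathbb O,\mathcal E)$, for any maximal annihilator. The upper bound also follows from Losev's canonical filtration [L2]. To my knowledge the lower bound is new. We do not reprove the unconditional results of [LMM] and [DM].

The idea is as follows. Maximality of the annihilator forces $X$ to be the homological dual of a single module $Y$. A good filtration on $Y$ then induces one on $X$, for which $\operatorname{gr}X$ lies inside $\operatorname{Ext}^c_S(\operatorname{gr}Y,S)$ with cokernel controlled by $\operatorname{Ext}^{c+1}_S(\operatorname{gr}Y,S)$. By Hartogs' principle on the vector space $\mathfrak g^*$, the first of these modules is an $H^0$ on $\Omega$, and the second embeds in the corresponding $H^1$.

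Filtered duality is classical [Bj, Chapter 2]. Maximality is used in [MB] to kill a module supported on the boundary. It is also used in [DM], on the flag variety, to place the cohomology of a dual in a single degree.

## 2. Standard facts

We use three classical results from Lie theory.

**(F1)** $K$ has finitely many nilpotent orbits in $(\mathfrak g/\mathfrak k)^*$, and each satisfies $\dim G\cdot e=2\dim K\cdot e$ (Kostant–Rallis [KR]).

**(F2)** For each character $\chi$ of the centre of $U$, exactly one maximal two-sided ideal of $U$ contains $\ker\chi$ [Di, 8.5.8].

**(F3)** Every nonzero finitely generated left or right $U$-module $N$ satisfies
$$\dim\operatorname{AV}(U/\operatorname{Ann}N)\le2\dim\operatorname{AV}(N).$$
This is Gabber's form of Bernstein's inequality [KL, Theorem 9.11].

We also use the spectral sequence of a filtered resolution. We recall its construction in order to keep track of $K$.

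An *equivariant module* is a finitely generated left or right $U$-module $N$ with an algebraic $K$-action for which the action map of $U$ is equivariant. We impose no condition on the differential of the $K$-action. Fix a $K$-stable good filtration on $N$, and take $N$ to be a left module for notational purposes.

Choose a finite-dimensional graded $K$-stable subspace $V_0$ generating $\operatorname{gr}N$. Since $K$ is reductive, $V_0$ lifts equivariantly to $N$. This gives a filtered surjection $U\otimes V_0\to N$ that remains surjective on associated graded modules. Give its kernel the induced filtration and repeat. We obtain an equivariant resolution $P_\bullet\to N$ by filtered free modules of finite rank, such that $\operatorname{gr}P_\bullet$ is a free resolution of $\operatorname{gr}N$.

The filtered complex $\operatorname{Hom}_U(P_\bullet,U)$ has associated graded complex $\operatorname{Hom}_S(\operatorname{gr}P_\bullet,S)$. The filtration on each term is exhaustive and bounded below, so its spectral sequence converges [W, Theorem 5.5.1]. Summing over filtration degrees, we write it as
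$$E_1^j=\operatorname{Ext}^j_S(\operatorname{gr}N,S),\qquad d_r:E_r^j\to E_r^{j+1},\qquad E_\infty^j=\operatorname{gr}\operatorname{Ext}^j_U(N,U). \tag{3}$$
The differentials are $S$-linear and $K$-equivariant. For each $j$, the boundaries form an increasing chain of submodules of the noetherian module $E_1^j$. Hence only finitely many differentials into any given degree are nonzero. Since $E_\infty^j$ is a subquotient of $E_1^j$, the induced $K$-stable filtration on $\operatorname{Ext}^j_U(N,U)$ is good.

## 3. Proof of the theorem

We need one lemma of commutative algebra.

**Lemma.** *Let $L$ be a finitely generated $K$-equivariant $S$-module supported in $\mathbb O\cup Z$, and put $M^j=\operatorname{Ext}^j_S(L,S)$.*

*(a) $M^j=0$ for $j<c$, and $M^j$ is supported in $Z$ for $j>c$.*

*(b) There are a $K$-equivariant isomorphism and a $K$-equivariant injection*
$$M^c\xrightarrow{\ \sim\ }H^0(\Omega,M^c|_\Omega),\qquad M^{c+1}\hookrightarrow H^1(\Omega,M^c|_\Omega).$$

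*Proof.* (a) The support of $L$ has codimension at least $c$ in $\mathfrak g^*$, so $M^j=0$ for $j<c$. If $\mathcal V$ is a vector bundle on a smooth closed subvariety of $\Omega$ of codimension $c$, the local Koszul resolution gives $\mathcal Ext^j(\mathcal V,\mathcal O_\Omega)=0$ for $j\ne c$. By $(*)$, the same holds with $L|_\Omega$ in place of $\mathcal V$.

(b) Let $D$ be the dual of a resolution of $L$ by free modules of finite rank. It is a complex of free modules in degrees $\ge0$, with $H^j(D)=M^j$.

Since $Z$ has codimension at least $c+2$ in $\mathfrak g^*$, the local cohomology $H^q_Z(S)$ vanishes for $q\le c+1$. Therefore the hypercohomology $\mathbb H^q_Z(D)$ also vanishes for $q\le c+1$. The exact sequence
$$\mathbb H^q_Z(D)\to M^q\to\mathbb H^q(\Omega,D)\to\mathbb H^{q+1}_Z(D)$$
shows that its middle map is bijective for $q=c$ and injective for $q=c+1$.

By (a), the complex $D|_\Omega$ has cohomology only in degree $c$. Hence $\mathbb H^{c+i}(\Omega,D)=H^i(\Omega,M^c|_\Omega)$. All these maps are canonical, so they commute with $K$. ∎

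### Step 1. $X$ is a dual

Let $I=\operatorname{Ann}X$, and let $\chi$ be the infinitesimal character of $X$. The variety $\operatorname{AV}(U/I)$ contains $G\cdot\mathbb O$, so it has dimension at least $2d$ by (F1).

Suppose that the right module $N=\operatorname{Ext}^j_U(X,U)$ is nonzero for some $j\ne c$. A central element of $U$ induces the same endomorphism of $\operatorname{Ext}$ through either argument, so the centre acts on $N$ by $\chi$. Since $I$ is maximal, (F2) gives $\operatorname{Ann}N\subset I$. Then (F3) gives $\dim\operatorname{AV}(N)\ge d$. But (3) and part (a) of the Lemma give $\operatorname{AV}(N)\subset Z$, a contradiction.

Therefore
$$R\operatorname{Hom}_U(X,U)=Y[-c],\qquad\text{where } Y=\operatorname{Ext}^c_U(X,U).$$
By (3), $Y$ is an equivariant right module with $\operatorname{AV}(Y)\subset\mathbb O\cup Z$.

The ring $U$ is noetherian of finite global dimension, so $X$ has a finite resolution by finitely generated projective modules. Dualizing that resolution twice returns it. Hence there is a canonical isomorphism
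$$X\simeq\operatorname{Ext}^c_U(Y,U). \tag{4}$$
Being canonical, it commutes with automorphisms of the pair $(U,X)$, and in particular with $K$.

### Step 2. The dual filtration

Choose a $K$-stable good filtration on $Y$, and put $M^j=\operatorname{Ext}^j_S(\operatorname{gr}Y,S)$. Apply (3) to $Y$. By (4), this gives $X$ a $K$-stable good filtration with $\operatorname{gr}X=E^c_\infty$.

Since $M^{c-1}=0$, no nonzero differential enters degree $c$. So there is a finite chain
$$M^c=E_1^c\supset E_2^c\supset\dots\supset E_\infty^c=\operatorname{gr}X .$$
The differential $d_r$ identifies $E_r^c/E_{r+1}^c$ with $B_{r+1}/B_r$, where
$$0=B_1\subset B_2\subset\dots\subset M^{c+1}$$
is the chain of boundaries in degree $c+1$. This has two consequences for the quotient $Q=M^c/\operatorname{gr}X$.

First, $Q$ is supported in $Z$, because $M^{c+1}$ is. Therefore
$$\mathcal M:=M^c|_\Omega=(\operatorname{gr}X)|_\Omega .$$

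Second, since $K$ is reductive, $Q$ embeds in $M^{c+1}$ as a representation of $K$.

We also have $X\simeq_K\operatorname{gr}X$. Part (b) of the Lemma, applied to $L=\operatorname{gr}Y$, now gives
$$H^0(\Omega,\mathcal M)\simeq X\oplus Q,\qquad Q\hookrightarrow H^1(\Omega,\mathcal M) \tag{5}$$
as representations of $K$.

### Step 3. Passing to composition factors

Fix $\tau$. For a sheaf $\mathcal F$ as in $(*)$, put $h^i(\mathcal F)=[H^i(\Omega,\mathcal F):\tau]$. These numbers are finite. Indeed, for a bundle on $K/K_e$ with fibre $F$, Frobenius reciprocity gives $h^i=\dim\operatorname{Ext}^i_{K_e}(\tau,F)$, and the general case follows from $(*)$.

For an exact sequence $0\to\mathcal F'\to\mathcal F\to\mathcal F''\to0$, the first six terms of the long exact cohomology sequence give
$$h^0(\mathcal F)\le h^0(\mathcal F')+h^0(\mathcal F''),$$
$$(h^0-h^1)(\mathcal F)\ge(h^0-h^1)(\mathcal F')+(h^0-h^1)(\mathcal F'').$$

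Since $\mathcal M=(\operatorname{gr}X)|_\Omega$, the direct sum of its composition factors is $\mathcal E$. Combining these inequalities with (5), we get
$$(h^0-h^1)(\mathcal E)\le(h^0-h^1)(\mathcal M)\le[X:\tau]\le h^0(\mathcal M)\le h^0(\mathcal E).$$
This is (2). ∎

## 4. Deduction of (A) and (B)

**Proof of (A).** Here $\mathbb O\subset\mathbb O_G$, so $\dim\mathbb O_G=2d$ by (F1). Let $e\in Z$. By (F1), the orbit $G\cdot e\subset\overline{\mathbb O}_G$ has dimension less than $2d$, so it lies in $\partial\mathbb O_G$. Thus $2\dim K\cdot e\le2d-6$. Hence $\dim Z\le d-3$, and the Theorem applies. ∎

The same count shows that (2) holds under Vogan's original hypothesis $\operatorname{codim}(\partial\mathbb O_G,\overline{\mathbb O}_G)\ge4$.

For (B), it remains to show that $H^1(\mathbb O,\mathcal E)=0$. This short deduction is the one in [MB, §5], and we give it in full. It rests on the following classical fact.

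**(F4)** Let $\widetilde{\mathbb O}$ be a connected finite étale cover of a nilpotent coadjoint orbit $\mathbb O$ of a connected complex reductive group. Then the normalization of $\overline{\mathbb O}$ in the function field of $\widetilde{\mathbb O}$ has rational singularities, and hence is Cohen–Macaulay ([Hi, Theorem 3.3], [Br, Theorem 6.2]).

**Proof of (B).** Since $G_{\mathbb R}$ is complex, $K$ is connected and $(\mathfrak g/\mathfrak k)^*\simeq\mathfrak k^*$. So $\mathbb O=K/K_e$ is a nilpotent coadjoint orbit of $K$. Its invariant symplectic form shows that $\mathfrak k_e$ acts on $(\mathfrak k/\mathfrak k_e)^*$ with trace zero. Admissibility therefore says that the fibre of $\mathcal E$ is a representation of the finite group $K_e/K_e^\circ$.

Let $p:\widetilde{\mathbb O}=K/K_e^\circ\to\mathbb O$ be the covering map. The fibre of $p_*\mathcal O_{\widetilde{\mathbb O}}$ is the regular representation of $K_e/K_e^\circ$. So every irreducible summand of $\mathcal E$ is a summand of $p_*\mathcal O_{\widetilde{\mathbb O}}$. Since $p$ is finite, it suffices to show that $H^1(\widetilde{\mathbb O},\mathcal O)=0$.

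Let $V$ be the normalization in (F4). It is affine, Cohen–Macaulay and finite over $\overline{\mathbb O}$. It contains $\widetilde{\mathbb O}$ as the preimage of $\mathbb O$, so $T=V\setminus\widetilde{\mathbb O}$ has codimension at least $4$. Hence
$$H^1(\widetilde{\mathbb O},\mathcal O)\simeq H^2_T(V,\mathcal O)=0 .$$
The Theorem now gives $X\simeq_K\Gamma(\mathbb O,\mathcal E)$. ∎

## 5. Comparison with earlier proofs

The proof in [MB] completes Rees modules at a point of $\mathbb O$ and constructs a right adjoint to completion. It then shows that the resulting functor preserves finite generation, is a localization, is independent of the filtration, and extends the classical pushforward from $\mathbb O$. Finally it studies the derived functors of this functor.

The Lemma and Steps 1 and 2 replace that entire construction, which occupies Section 3 and the appendix of [MB]. No noncommutative object is localized or completed. Finite generation is automatic, since our modules are Ext groups of finitely generated modules over noetherian rings.

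The outside inputs are essentially the background facts already used in [MB]. The inequality (F3) takes the place of the corresponding dimension equality for Harish-Chandra modules used there. We need neither the classification of bimodules over quantized symplectic singularities behind [LMM], nor the Hodge-theoretic strictness theorem behind [DM].
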